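\documentclass[11pt]{amsart}
\usepackage[english]{babel}
\usepackage{a4wide,amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks
\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\dist}{\mathbf{d}}

\title[Uniqueness and asymptotics for the isotropic Landau equation]
{Unconditional uniqueness and self-similar asymptotics for the isotropic Landau equation with Coulomb potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the isotropic Landau (Krieger--Strain) equation in three dimensions is a contraction: the $L^2$ distance between the Newtonian potentials of two solutions never increases. This holds for all nonnegative measure-valued solutions whose Coulomb energy is integrable in time. It follows that every finite measure is the initial datum of exactly one weak solution, and that every weak solution is classical for positive times. In particular $L^{3/2}$ is not a threshold for uniqueness. All solutions converge for large times to a single self-similar profile, and we find the optimal exponent in the rate of convergence for data with a moment of order $1/2$. For the Landau equation itself the method gives Lipschitz stability and a scale-invariant uniqueness criterion.
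\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the Cauchy problem
\begin{equation}\label{KS}
\begin{cases}
u_t=\Div(a[u]\na u-u\na a[u]),\qquad a[u]=G*u,\qquad x\in\R^3,~~t>0,\\
u(\cdot,0)=u_0\geq 0,
\end{cases}
\end{equation}
where $G(x)=(4\pi|x|)^{-1}$. For smooth functions the equation is the same as
$$u_t=a[u]\Delta u+u^2 .$$
It is known as the isotropic Landau or Krieger--Strain equation. It serves as a model for the homogeneous Landau equation of plasma physics,
\begin{equation}\label{Landau}
f_t=\Div(A[f]\na f-f\na a[f]),\qquad A[f]=\tfrac12(G\,\Pi)*f,\qquad \Pi(x)=\mathrm{Id}-\frac{x\otimes x}{|x|^2},
\end{equation}
with which it shares the Coulomb singularity, the quadratic reaction term and both scaling symmetries.

The model goes back to Krieger and Strain \cite{KS} and Gressman, Krieger and Strain \cite{GKS}, who weakened the reaction term by a factor smaller than one. Gualdani and Guillen \cite{GG16} solved \eqref{KS} globally for radially decreasing data. Gualdani and Zamponi \cite{GZ} constructed global weak solutions for even data with finite mass, second moment and entropy, and showed that they are locally bounded if an $\eps$-Poincar\'e inequality holds; see also \cite{GZrev}. After Guillen and Silvestre \cite{GS} had excluded blow-up for \eqref{Landau} by means of the Fisher information, Bowman and Ji \cite{BJ} did the same for \eqref{KS}.

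Uniqueness is much less understood. Equation \eqref{Landau} has smooth solutions for data with finite entropy and a few moments \cite{DGGL,Ji}. Uniqueness, however, is known in $L^1(0,T;L^\infty)$ \cite{Fou}, for data in weighted $L^p$ spaces with $p\geq 3/2$ \cite{CG,GGL,GSun}, and at the level of $H^{-1/2}$, which scales like $L^{3/2}$ \cite{HJL}. The exponent $3/2$ is critical for $u_t=\Delta u+u^2$, and below it that equation does have non-unique solutions \cite{HW}. Gismondi, Golding and Novack \cite{GGN} recently asked whether such low-regularity instabilities persist for \eqref{KS}. They note that even conditional uniqueness for rough data has not been established for this equation. To our knowledge its long-time behavior is also open: there is no Maxwellian equilibrium, and the entropy is not bounded from below.

We settle both questions for \eqref{KS}. There is no comparison principle, and below $L^{3/2}$ the reaction is not a perturbation of the diffusion. What replaces these tools is a metric in which the flow is exactly contractive.

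For $\varphi\in C^2(\R^3)$ and $x\neq y$ let
\begin{equation}\label{Lambda}
\Lambda\varphi(x,y)=G(x-y)\left(\Delta\varphi(x)+\Delta\varphi(y)-2\,\frac{(\na\varphi(x)-\na\varphi(y))\cdot(x-y)}{|x-y|^2}\right).
\end{equation}
For smooth solutions, integration by parts and symmetrization give
\begin{equation}\label{symm}
\frac{d}{dt}\int u\varphi\,dx=\int u\,(a[u]\Delta\varphi+2\na a[u]\cdot\na\varphi)\,dx=\frac12\iint\Lambda\varphi(x,y)\,u(x)u(y)\,dxdy .
\end{equation}
Since $|\Lambda\varphi|\leq C\|D^2\varphi\|_\infty G(x-y)$, the last integral makes sense for every measure with finite Coulomb energy
$$E[u]=\iint G(x-y)\,u(dx)u(dy).$$
We write $\mathcal M_+$ for the finite nonnegative Borel measures on $\R^3$ with the narrow topology (convergence against bounded continuous functions).

\begin{defi}\label{def.weak}
A \emph{weak solution} of \eqref{KS} on $[0,T]$ is a curve $u\in C([0,T];\mathcal M_+)$ with $u(0)=u_0$ and $\int_0^TE[u(t)]\,dt<\infty$ such that, for $\varphi\in C_c^\infty(\R^3)$ and $t\in[0,T]$,
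\begin{equation}\label{weak}
\int\varphi\,du(t)=\int\varphi\,du_0+\frac12\int_0^t\iint\Lambda\varphi(x,y)\,u(dx)u(dy)\,dt' .
\end{equation}
\end{defi}

No symmetry, moment, entropy bound or energy inequality is required. The metric is
$$\dist(u,v)=\|a[u]-a[v]\|_{L^2(\R^3)}=\|u-v\|_{\dot H^{-2}(\R^3)}\in[0,\infty].$$
For probability measures with a first moment, $8\pi\dist^2$ is the energy distance used in statistics \cite{SR}. Our first main result is the following.

\begin{theo}[Contraction]\label{thr.contr}
Any two weak solutions $u,v$ of \eqref{KS} on $[0,T]$ satisfy
$$\dist(u(t),v(t))^2+\int_s^t\int_{\R^3}(a[u]-a[v])^2\,d(u+v)\,dt'\leq \dist(u(s),v(s))^2,\qquad 0\leq s\leq t\leq T .$$
In particular, weak solutions with the same initial datum coincide.
\end{theo}

Let us describe the proof. The equation is quadratic, so the difference $h=u-v$ solves a linear equation whose coefficients are linear in $u+v$. This leads to
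\begin{equation}\label{formal}
\frac{d}{dt}\dist(u,v)^2=-\int\left(\iint K(x,y,z)\,h(dx)h(dz)\right)(u+v)(dy)
\end{equation}
with an explicit kernel $K$. As $u+v\geq0$, it suffices to determine the sign of the inner quadratic form for one point $y$. Rotations and dilations about $y$ diagonalize this form, and it turns out to be nonnegative. The inequality is borderline: on the first spherical harmonics the symbol touches zero, see \eqref{miracle}.

The right-hand side of \eqref{formal} is cubic, while Definition~\ref{def.weak} only provides a quadratic bound. Here a second property of $K$ enters: it is also positive pointwise. This forces every weak solution to have the cubic integrability that is needed to justify \eqref{formal}.

Contractive metrics are classical for Maxwell molecules \cite{Tan,TV}, where the collision rate does not depend on the relative speed. For Coulomb interactions, negative Sobolev norms were used to prove uniqueness in \cite{HJL,AGS,GSun}. These works are the closest to ours in method, but they control the nonlinear terms through a priori regularity of the solutions, and not through a sign.

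Combining Theorem~\ref{thr.contr} with a construction of regular solutions, we obtain well-posedness in $\mathcal M_+$.

\begin{theo}[Well-posedness]\label{thr.wp}
For every $u_0\in\mathcal M_+$ of mass $m>0$ there is exactly one global weak solution $u(t)=S_tu_0$ of \eqref{KS}. For $t>0$ it is a positive classical solution of mass $m$, of class $C^\infty$ in $x$ and $C^1$ in $t$, and
\begin{equation}\label{L5}
\int_{\R^3}u(x,t)^5\,dx\leq m\,(9/t)^4 .
\end{equation}
If $u_0^n\to u_0$ in $\mathcal M_+$ and $t>0$, then $S_tu_0^n\to S_tu_0$ in $L^p(\R^3)$ for $1\leq p<5$ and in $C^k_{loc}(\R^3)$ for every $k$.
\end{theo}

The substance of Theorem~\ref{thr.wp} is uniqueness, and with it the regularity of \emph{every} weak solution. Existence follows by standard parabolic theory from \eqref{L5}, which is in turn a consequence of the nonlocal inequality of \cite{GKS}.

The uniqueness class is optimal on the Lebesgue scale. By the Hardy--Littlewood--Sobolev inequality, the energy condition in Definition~\ref{def.weak} holds if $u\in L^2(0,T;L^{6/5})$. For every $1<p<6/5$, on the other hand, there are nonzero nonnegative steady states in $L^1\cap L^p$ when the equation is interpreted as a limit of mollifications \cite{GGN}. By \eqref{L5}, such a steady state differs from the solution of Theorem~\ref{thr.wp} with the same datum. The rigidity proved in \cite{GGN} for stationary solutions in $L^{6/5}$ thus extends to the full evolution problem.

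\begin{cor}\label{coro.GZ}
The solutions constructed in \cite[Theorem 1]{GZ} are equal to $S_tu_0$. They are therefore unique, and they are classical for $t>0$ without any assumption of $\eps$-Poincar\'e type.
\end{cor}

Our next result describes all solutions for large times. Since $S_t(mu_0)=mS_{mt}u_0$, it is enough to consider unit mass.

\begin{theo}[Self-similar asymptotics]\label{thr.asy}
There is a smooth, positive, radially decreasing probability density $U$ such that $S_t\delta_0=t^{-1}U(t^{-1/3}\,\cdot)$. For some $c_*>0$ it satisfies
$$U(y)\sim c_*|y|^{-1}e^{-4\pi|y|^3/9}\qquad\mbox{as }|y|\to\infty .$$
Let $u_0$ be any probability measure, $u(t)=S_tu_0$ and $W(y,t)=t\,u(t^{1/3}y,t)$.
\begin{enumerate}
\item[(i)] As $t\to\infty$, $W(t)\to U$ in $L^p(\R^3)$ for $1\leq p<5$ and in $C^k_{loc}(\R^3)$ for every $k$.
\item[(ii)] If $\int|x|^{1/2}du_0<\infty$, then $\|W(t)-U\|_{L^1}=O(t^{-\alpha})$ for every $\alpha<1/6$.
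\item[(iii)] For every $\alpha>1/6$ there is a datum as in {\rm(ii)} with $t^\alpha\|W(t)-U\|_{L^1}\to\infty$.
\end{enumerate}
\end{theo}

The profile $U$ therefore plays the part that the Oseen vortex plays for the two-dimensional Navier--Stokes equation \cite{GW}. We obtain (i) by the rescaling method of \cite{Kam}. The input that this method requires is uniqueness for the Dirac mass, which Theorem~\ref{thr.contr} provides.

Finally we turn to the Landau equation. Its weak solutions are defined as in Definition~\ref{def.weak} with the operator $\Lambda^L$, obtained from \eqref{Lambda} by replacing $\Delta\varphi(x)+\Delta\varphi(y)$ with
$$\tfrac12\,\Pi(x-y):(D^2\varphi(x)+D^2\varphi(y)).$$
The quadratic form in \eqref{formal} is then no longer nonnegative. Its negative part, however, involves only spherical harmonics of degree at most two, and it is controlled by a square function of $a[h]$.

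\begin{theo}[The Landau equation]\label{thr.landau}
Let $f,g$ be weak solutions of \eqref{Landau} on $[0,T]$. If $0\le s\le t\le T$ and $f,g\in L^1(s,t;L^\infty(\R^3))$, then
\begin{equation}\label{stab}
\dist(f(t),g(t))^2\leq\dist(f(s),g(s))^2\exp\left(3\int_s^t\|f+g\|_{L^\infty}\,dt'\right).
\end{equation}
If $f(0)=g(0)\in\mathcal M_+$, $f,g\in L^1(s,T;L^\infty(\R^3))$ for all $s>0$, and
$$\limsup_{t\to0^+}\,t\,\|f(t)+g(t)\|_{L^\infty}<\tfrac19,$$
then $f=g$.
\end{theo}

Estimate \eqref{stab} gives Lipschitz dependence on the data in the class considered by Fournier \cite{Fou}, whose Wasserstein estimate has a logarithmic loss. The uniqueness criterion is invariant under both scalings and involves no weights, entropy or ellipticity. It covers the $L^{3/2}$ solutions of \cite{GGL}, for which $t\|f(t)\|_{L^\infty}\to0$. It is nevertheless a conditional result, and we do not prove uniqueness of general $H$-solutions of \eqref{Landau}.

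Sections~\ref{sec.contr}--\ref{sec.landau} contain the proofs of Theorems~\ref{thr.contr}--\ref{thr.landau}, in this order. Corollary~\ref{coro.GZ} is proved in Section~\ref{sec.wp}. The estimate for the Landau kernel is given in the Appendix.

\section{Proof of Theorem \ref{thr.contr}}\label{sec.contr}

For distinct points $x,y,z\in\R^3$ we define
$$K(x,y,z)=\frac1{8\pi}\Lambda\big(|\cdot-z|\big)(x,y).$$
With the convention $G(0)=+\infty$ we also set, for all $x,y,z$,
$$\Kb(x,y,z)=G(x-y)\big(G(x-z)+G(y-z)\big).$$
Both kernels are symmetric in $(x,y)$. The following lemma contains the two positivity properties of $K$.

\begin{lemma}[The three-point kernel]\label{lem.K}
{\rm(i)} $\frac12\Kb\leq K\leq\Kb$ at distinct points.

{\rm(ii)} Let $y\in\R^3$ and let $h$ be a finite signed measure with $\iint\Kb(x,y,z)\,|h|(dx)|h|(dz)<\infty$. Then
$$\iint K(x,y,z)\,h(dx)h(dz)\geq a[h](y)^2 .$$
\end{lemma}

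\begin{proof}
By translation we take $y=0$. Put
\begin{equation}\label{coord}
r=|x|,\quad q=|z|,\quad p=|x-z|,\quad c=\frac{x\cdot z}{rq},\quad \beta=\frac{\min(r,q)}{\max(r,q)}=e^{-|\log r-\log q|}.
\end{equation}
For $\varphi=|\cdot-z|$ we have $\Delta\varphi(x)=2/p$ and $\Delta\varphi(0)=2/q$. Using $2rqc=r^2+q^2-p^2$, we also find
\begin{equation}\label{grad}
\frac{(\na\varphi(x)-\na\varphi(0))\cdot x}{r^2}=\frac1r\left(\frac{r-qc}{p}+c\right)=\frac{p+q}{2pq}\left(1-\frac{(p-q)^2}{r^2}\right).
\end{equation}
The two expressions in \eqref{grad} give two formulas for $K$:
\begin{equation}\label{Kform}
K(x,0,z)=G(x)G(z)\left(1+\frac{qc}{r}\Big(\frac qp-1\Big)\right)=\frac12\left(1+\frac{(p-q)^2}{r^2}\right)\Kb(x,0,z).
\end{equation}
Since $|p-q|\leq r$, the second formula proves (i).

The hypothesis of (ii) implies that $h$ has no atoms and that $\nu=Gh$ is a finite signed measure on $\R^3\setminus\{0\}$, with total integral $a[h](0)$. By the first formula in \eqref{Kform},
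$$K(x,0,z)+K(z,0,x)=G(x)G(z)\,\Gamma,\qquad \Gamma=2+c\left(\frac{\beta^{-1}+\beta^2}{\sqrt{1-2\beta c+\beta^2}}-\beta-\beta^{-1}\right).$$
We must therefore show that $\iint(\Gamma-2)\,d\nu d\nu\geq0$. Let $P_n$ be the Legendre polynomials. We use $(1-2\beta c+\beta^2)^{-1/2}=\sum_{n\ge0}\beta^nP_n(c)$ and $cP_2=\frac25P_1+\frac35P_3$. For $x\neq z$ this gives $\Gamma=\lim_{\theta\uparrow1}\Gamma_\theta$, where
\begin{align}\label{Gamma}
\Gamma_\theta-2&=\kappa(\beta)\,c+(1+\beta^3)c^2+\tfrac35(\beta+\beta^4)P_3(c)+\sum_{n\geq3}\theta^n(\beta^{n-1}+\beta^{n+2})\,cP_n(c),\\
\kappa(\beta)&=\beta^2-\beta+\tfrac25(\beta+\beta^4)=-\tfrac35\beta+\beta^2+\tfrac25\beta^4 .\nonumber
\end{align}

We claim that every term on the right-hand side of \eqref{Gamma} is a positive semidefinite kernel in $(x,z)$. For $P_n(c)$, and in particular for $c$, this follows from the addition theorem for spherical harmonics \cite{Sch}. For $\beta^k$ with $k>0$ it holds because the Fourier transform of $\sigma\mapsto e^{-k|\sigma|}$ is $2k/(k^2+\tau^2)>0$. The only negative coefficient in \eqref{Gamma} occurs in $\kappa$, and the Fourier transform of $\sigma\mapsto\kappa(e^{-|\sigma|})$ is
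\begin{equation}\label{miracle}
-\frac{6/5}{1+\tau^2}+\frac{4}{4+\tau^2}+\frac{16/5}{16+\tau^2}=\frac{6\tau^2(10+\tau^2)}{(1+\tau^2)(4+\tau^2)(16+\tau^2)}\geq0 .
\end{equation}
Products of positive semidefinite kernels are positive semidefinite, so the claim follows. For $\theta<1$ the series \eqref{Gamma} converges uniformly, and its terms are bounded and continuous. Hence $\iint(\Gamma_\theta-2)\,d\nu d\nu\geq0$.

It remains to let $\theta\uparrow1$. If $\beta\leq1/2$, then $|\Gamma_\theta|\leq C$ because $|P_n|\leq1$. If $\beta,\theta\geq1/2$, we sum the series and use
$$1-2\theta\beta c+\theta^2\beta^2\geq\theta(1-2\beta c+\beta^2)=\theta\,p^2/\max(r,q)^2$$
to get $|\Gamma_\theta|\leq C(1+\max(r,q)/p)$. In both cases
$$G(x)G(z)|\Gamma_\theta|\leq C\big(\Kb(x,0,z)+\Kb(z,0,x)\big),$$
and (ii) follows by dominated convergence.
\end{proof}

We now prove Theorem~\ref{thr.contr} in four steps. Let $u,v$ be weak solutions and set $h=u-v$, $w=u+v$. By a cutoff and dominated convergence, \eqref{weak} holds for every smooth $\varphi$ which is bounded together with its first two derivatives. The choice $\varphi=1$ shows that mass is conserved. In this section constants may depend on the masses.

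\medskip\noindent{\em Step 1: A regularized identity.}
We write $e_\xi(x)=e^{i\xi\cdot x}$ and $\hat h(\xi)=\int\overline{e_\xi}\,dh$. Let $\rho_\eps$ be the Gaussian with $\hat\rho_\eps=e^{-\eps|\xi|^2}$, and define
$$N_\eps[h]=\frac1{(2\pi)^3}\int e^{-\eps|\xi|^2}\frac{|\hat h(\xi)|^2}{|\xi|^4}\,d\xi,\qquad K_\eps(x,y,\cdot)=\rho_\eps*K(x,y,\cdot).$$
By Plancherel's theorem $N_\eps[h]\uparrow\dist(u,v)^2$ as $\eps\downarrow0$. Since $G$ is superharmonic, $\rho_\eps*G\uparrow G$, and Lemma~\ref{lem.K}(i) gives $0\leq K_\eps\leq\Kb$. We claim that
\begin{equation}\label{reg.id}
N_\eps[h(t)]=N_\eps[h(s)]-\int_s^t\iiint K_\eps(x,y,z)\,(u\otimes u-v\otimes v)(dx,dy)\,h(dz)\,dt' .
\end{equation}

Taking $\varphi=e_\xi$ in \eqref{weak}, we see that $|\hat h(\xi)|^2$ is absolutely continuous in time, with
\begin{equation}\label{mode}
\pa_t|\hat h(\xi)|^2=\operatorname{Re}\left(\hat h(\xi)\iint\Lambda e_\xi\;d(u\otimes u-v\otimes v)\right).
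\end{equation}
Since $|\Lambda e_\xi|\leq C|\xi|^2G(x-y)$ and $|\xi|^{-2}e^{-\eps|\xi|^2}$ is integrable on $\R^3$, we may integrate \eqref{mode} against $(2\pi)^{-3}e^{-\eps|\xi|^2}|\xi|^{-4}d\xi\,dt'$ and use Fubini's theorem. To compute the integral in $\xi$, note that $\Lambda\varphi$ depends only on the Hessian of $\varphi$. Indeed, with $e=(x-y)/|x-y|$,
\begin{equation}\label{hess}
\frac{(\na\varphi(x)-\na\varphi(y))\cdot(x-y)}{|x-y|^2}=\int_0^1e\cdot D^2\varphi(y+\theta(x-y))\,e\,d\theta .
\end{equation}
The Fourier transform of $\frac1{8\pi}D^2|x|=\frac12G\,\Pi$ is $\xi\otimes\xi/|\xi|^4$. Therefore $h_\eps=\rho_\eps*h\in L^1\cap L^\infty$ satisfies
$$\frac1{(2\pi)^3}\int\frac{\hat h_\eps(\xi)}{|\xi|^4}D^2e_\xi(x)\,d\xi=-\frac1{8\pi}\int D^2_x|x-z|\,h_\eps(z)\,dz ,$$
where both integrals converge absolutely with bounds independent of $x$. Formula \eqref{hess} applies to $|\cdot-z|$ whenever $z$ is not on the segment $[x,y]$. It follows that
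$$\frac1{(2\pi)^3}\int\frac{\hat h_\eps(\xi)}{|\xi|^4}\Lambda e_\xi(x,y)\,d\xi=-\int K(x,y,z)h_\eps(z)\,dz=-\int K_\eps(x,y,z)\,h(dz),$$
which proves \eqref{reg.id}. The same proof applies if $v$ is replaced by a measure that does not depend on time. In that case the term $v\otimes v$ is absent.

\medskip\noindent{\em Step 2: Cubic integrability of weak solutions.}
For $\mu\in\mathcal M_+$ let $J[\mu]=\int a[\mu]^2d\mu$. We show that every weak solution satisfies
\begin{equation}\label{cubic}
\int_0^TJ[u(t)]\,dt<\infty .
\end{equation}
Apply Step 1 to $u$ and the fixed measure $\bar u=\rho_1*u_0$. We have
$$N_\eps[u_0-\bar u]\leq C\int\frac{(1-e^{-|\xi|^2})^2}{|\xi|^{4}}\,d\xi\leq C,\qquad \int K_\eps(x,y,z)\,\bar u(dz)\leq2\|a[\bar u]\|_{L^\infty}G(x-y).$$
Since $N_\eps[u(T)-\bar u]\geq0$, we obtain
$$\int_0^T\iiint K_\eps\,u(dx)u(dy)u(dz)\,dt\leq C+C\int_0^TE[u]\,dt$$
with $C$ independent of $\eps$. By the lower bound in Lemma~\ref{lem.K}(i), the triple integral is at least $\int a[u]\,(\rho_\eps*a[u])\,du$. Monotone convergence gives \eqref{cubic}.

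\medskip\noindent{\em Step 3: Cubic integrability of the sum.}
Next we prove that
\begin{equation}\label{sum}
J[u+v]\leq10\,(J[u]+J[v]).
\end{equation}
Let $G_\delta(x)=(4\pi(|x|+\delta))^{-1}$, $a_1=G_\delta*u$ and $a_2=G_\delta*v$. The numbers $X=\int a_1^2\,dv$ and $Y=\int a_2^2\,du$ are finite. The triangle inequality yields
$$G_\delta(x-y)G_\delta(y-z)\leq G_\delta(x-z)\big(G_\delta(x-y)+G_\delta(y-z)\big).$$
Integrating against $u(dx)v(dy)u(dz)$, we find $X\leq2\int a_1a_2\,du\leq2J[u]+\frac12Y$. In the same way $Y\leq2J[v]+\frac12X$. Hence $X+Y\leq4(J[u]+J[v])$, and
$$\int(a_1+a_2)^2\,d(u+v)\leq2(J[u]+J[v]+X+Y)\leq10\,(J[u]+J[v]).$$
Letting $\delta\downarrow0$ proves \eqref{sum}.

\medskip\noindent{\em Step 4: Limit $\eps\to0$.}
We may assume that $\dist(u(s),v(s))<\infty$. By \eqref{cubic} and \eqref{sum},
\begin{equation}\label{major}
\int_s^t\iiint\Kb\,w(dx)w(dy)w(dz)\,dt'=2\int_s^tJ[w]\,dt'<\infty .
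\end{equation}
In particular, the set where two of the three points coincide is negligible. As $K_\eps$ is symmetric in $(x,y)$, we can replace $u\otimes u-v\otimes v$ by $h\otimes w$ in \eqref{reg.id}. At distinct points $K_\eps\to K$. Moreover $|K_\eps|\leq\Kb$ and $|h|\leq w$. Dominated convergence gives
\begin{equation}\label{identity}
\dist(u(t),v(t))^2=\dist(u(s),v(s))^2-\int_s^t\int\left(\iint K(x,y,z)\,h(dx)h(dz)\right)w(dy)\,dt' .
\end{equation}
By \eqref{major}, the hypothesis of Lemma~\ref{lem.K}(ii) holds for almost every $t'$ and $w(t')$-almost every $y$. The inner double integral is therefore at least $a[h](y)^2$, and Theorem~\ref{thr.contr} is proved. \qed

\section{Proof of Theorem \ref{thr.wp}}\label{sec.wp}

Uniqueness is contained in Theorem~\ref{thr.contr}. We construct a solution with the stated properties by vanishing viscosity. Let $0<\eps\leq1$, let $u_0\in C_c^\infty(\R^3)$ be nonnegative with mass $m>0$, and consider
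\begin{equation}\label{visc}
u_t=\Div(b\na u-u\na b),\qquad b=a[u]+\eps,\qquad u(0)=u_0 .
\end{equation}

\medskip\noindent{\em Step 1: Approximate solutions.}
We use the following linear theory \cite{Aro}, \cite[Chapter III]{LSU}. Suppose that $b\geq\eps$ is given, that $b$ and $\na b$ are bounded, and that the datum is nonnegative, H\"older continuous and bounded by a Gaussian. Then $u_t=\Div(b\na u-u\na b)$ has a unique solution in $C([0,T];L^2)\cap L^2(0,T;H^1)$. This solution is nonnegative and has constant mass. It is H\"older continuous and bounded by a Gaussian, with constants depending only on $\eps$, $T$, the datum and the bounds for $b$ and $\na b$.

Let $M_0=\|u_0\|_{L^\infty}$, $T_0=(\log2)/(2M_0)$ and
$$\mathcal X=\Big\{v\in C([0,T_0];L^1)~:~0\leq v\leq2M_0,\ \int v(t)\,dx=m\Big\}.$$
For $v\in\mathcal X$ let $u$ solve the linear problem with $b=a[v]+\eps$. The equation reads $u_t=\Div(b\na u)-\na b\cdot\na u+vu$, so the maximum principle gives $u\leq M_0e^{2M_0t}\leq2M_0$. Thus $v\mapsto u$ maps $\mathcal X$ into itself, and its range is relatively compact by the H\"older and Gaussian bounds. It is continuous, because convergence in $\mathcal X$ implies uniform convergence of $b$ and $\na b$ and the linear problem has a unique solution. Schauder's fixed point theorem gives a solution of \eqref{visc} on $[0,T_0]$. By the linear theory, it can be continued as long as $b$ and $\na b$ stay bounded, hence as long as $\|u\|_{L^5}$ does.

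\medskip\noindent{\em Step 2: Decay in $L^5$.}
Testing \eqref{visc} with $5u^4$ and using $-\Delta b=u$, we get
\begin{equation}\label{test5}
\frac d{dt}\int u^5dx=-20\int b\,u^3|\na u|^2dx+4\int u^6dx .
\end{equation}
We recall the proof of the inequality of \cite{GKS}, in its matrix form (see also \cite{GG19}). Let $V=3u\na u$, so that $uV=\na u^3$. The matrix $\frac12G\,\Pi$ is nonnegative and has Fourier transform $\xi\otimes\xi/|\xi|^4$. Hence
\begin{align*}
0&\leq\frac14\iint u(x)u(y)\,(V(x)-V(y))\cdot(G\,\Pi)(x-y)(V(x)-V(y))\,dxdy\\
&=\int u\,V\cdot A[u]V\,dx-\int u^6dx .
\end{align*}
Since $\Pi\leq\mathrm{Id}$, we have $A[u]\leq\frac12a[u]\,\mathrm{Id}$, and so $\int u^6dx\leq\frac92\int b\,u^3|\na u|^2dx$. With \eqref{test5} and H\"older's inequality this gives
$$\frac d{dt}\int u^5dx\leq-\frac49\int u^6dx\leq-\frac49m^{-1/4}\left(\int u^5dx\right)^{5/4}.$$
The solution is therefore global and satisfies \eqref{L5}. Splitting the convolutions at distance $(mt)^{1/3}$, we deduce
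\begin{equation}\label{a.bounds}
\|a[u(t)]\|_{L^\infty}\leq Cm^{2/3}t^{-1/3},\quad\|\na a[u(t)]\|_{L^\infty}\leq Cm^{1/3}t^{-2/3},\quad E[u(t)]\leq Cm^{5/3}t^{-1/3}.
\end{equation}

\medskip\noindent{\em Step 3: Continuity in time and ellipticity.}
Fix $M\geq1$ such that
\begin{equation}\label{M}
m<M,\qquad u_0(\{|x|<M\})>1/M .
\end{equation}
In this step and the next, constants depend on $u_0$ only through $M$, and they do not depend on $\eps$. Identity \eqref{symm} holds with the additional term $\eps\int u\Delta\varphi\,dx$. By \eqref{a.bounds}, for smooth $\varphi$ bounded with its first two derivatives,
\begin{equation}\label{time}
\left|\int\varphi\,(u(t)-u(s))\,dx\right|\leq C\|D^2\varphi\|_{L^\infty}(t^{2/3}-s^{2/3}),\qquad0\leq s\leq t\leq M .
\end{equation}
Let $\eta_R=\eta(\cdot/R)$, where $0\le\eta\le1$ is smooth, equals $1$ on $B_1$ and vanishes outside $B_2$. The choice $\varphi=\eta_R$ gives
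\begin{equation}\label{tight}
\int_{|x|>2R}u(t)\,dx\leq u_0(\{|x|>R\})+CR^{-2},\qquad 0\le t\leq M.
\end{equation}
Hence a ball of fixed radius carries mass at least $1/(2M)$ for $t\leq M$. It follows that
$$b(x,t)\geq c_0\gamma(x),\qquad\gamma(x)=(1+|x|)^{-1},\qquad c_0=c_0(M)>0 .$$

For $1/(2M)\leq t\leq M$ we have $|\na b|\leq C$, and so $|b-\rho_\delta*b|\leq C\delta^{1/2}$. The Hessian of $\rho_\delta*G$ is bounded by $C\delta^{-3/2}$. Using translates of this function in \eqref{time}, with $\delta=|t-s|^{1/2}$, we obtain
\begin{equation}\label{b.holder}
|b(x,t)-b(x',s)|\leq C\big(|x-x'|+|t-s|^{1/4}\big),\qquad 1/(2M)\leq s,t\leq M .
\end{equation}

\medskip\noindent{\em Step 4: Higher regularity.}
We claim that for every $k\geq0$ there are $C_k$ and $n_k$ such that
\begin{equation}\label{Ck}
|D_x^ku(x,t)|+|\pa_tD_x^ku(x,t)|\leq C_k(1+|x|)^{n_k},\qquad1/M\leq t\leq M .
\end{equation}
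Fix such a point $(x_0,t_0)$, and put $b_0=b(x_0,t_0)$ and $r=\delta\gamma(x_0)^3$ with $\delta=\delta(M)$ small. Then $r^2/b_0\leq\delta^2\gamma(x_0)^5/c_0\leq1/(2M)$. On $Q=B_1\times(-1,0]$ define
$$\tilde u(x,t)=\frac{r^2}{b_0}\,u\Big(x_0+rx,\,t_0+\frac{r^2t}{b_0}\Big),\qquad\tilde b(x,t)=\frac1{b_0}\,b\Big(x_0+rx,\,t_0+\frac{r^2t}{b_0}\Big).$$
These functions solve
$$\tilde u_t=\Div(\tilde b\na\tilde u-\tilde u\na\tilde b),\qquad-\Delta\tilde b=\tilde u\qquad\mbox{in }Q.$$
By \eqref{b.holder}, the Lipschitz seminorm of $\tilde b$ in $x$ and its $C^{1/4}$ seminorm in $t$ are at most $C\delta^{1/2}$. For small $\delta$ we thus have $\frac12\leq\tilde b\leq\frac32$. By \eqref{L5}, $\|\tilde u(t)\|_{L^5}\leq Cr^{7/5}/b_0\leq C$.

The De Giorgi--Nash--Moser theorem now bounds $\tilde u$ in a H\"older space on a smaller cylinder. Suppose that the spatial derivatives of $\tilde u$ of order at most $k$ are bounded in a H\"older space in $(x,t)$. Interior estimates for the Poisson equation, applied to $\tilde b(t)$ and to $\tilde b(t)-\tilde b(s)$, give the same for the derivatives of $\tilde b$ of order at most $k+1$. Interior Schauder theory \cite[Chapters III, IV]{LSU} for $\tilde u_t=\tilde b\Delta\tilde u+\tilde u^2$ then gives H\"older bounds for $D^{k+2}_x\tilde u$ and $\pa_tD_x^k\tilde u$ on a smaller cylinder. By induction all these derivatives are bounded at the origin. Scaling back, we obtain \eqref{Ck}.

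\medskip\noindent{\em Step 5: Limit $\eps\to0$.}
Let now $u_0\in\mathcal M_+$ have mass $m>0$. Choose nonnegative $u_0^n\in C_c^\infty$ of mass $m$ with $u_0^n\to u_0$ in $\mathcal M_+$, and let $u^n$ solve \eqref{visc} with $\eps=1/n$. For every large $M$, condition \eqref{M} holds for all large $n$. By \eqref{Ck}, a subsequence converges with all spatial derivatives, locally uniformly in $\R^3\times(0,\infty)$, to a function $u$. By \eqref{tight} and \eqref{L5}, also $u^n(t)\to u(t)$ in $L^p$ for $1\leq p<5$ and every $t>0$.

In particular $u(t)$ has mass $m$, and $\iint\Lambda\varphi\,u^nu^n\to\iint\Lambda\varphi\,uu$ for $t>0$. These integrals are dominated by $Ct^{-1/3}$, so $u$ satisfies \eqref{weak}. Together with the conservation of mass, \eqref{weak} implies $u\in C([0,\infty);\mathcal M_+)$. The bounds \eqref{L5} and \eqref{a.bounds}, \eqref{time}--\eqref{Ck} pass to the limit. Thus $u$ is a weak solution, and it is classical for $t>0$. It is positive by the strong maximum principle, since $u_t\geq a[u]\Delta u$ and $m>0$.

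Finally, let $u_0^n\to u_0$ be an arbitrary convergent sequence in $\mathcal M_+$. The solutions $S_tu_0^n$ satisfy the same bounds uniformly for large $n$. The argument just given shows that every subsequence has a further subsequence which converges, in the stated sense, to a weak solution with datum $u_0$. By Theorem~\ref{thr.contr} the limit is $S_tu_0$. This completes the proof of Theorem~\ref{thr.wp}. \qed

\begin{rem}
No integrability needs to be assumed near $t=0$. Let $u\in C([0,T];\mathcal M_+)$ be a weak solution on $[s,T]$ for every $s>0$. Then $u(t)=S_{t-s}u(s)$, so $E[u(t)]\leq C(t-s)^{-1/3}$ by \eqref{a.bounds}. Letting $s\to0$, we see that $u$ is a weak solution on $[0,T]$, and therefore $u(t)=S_tu(0)$.
\end{rem}

\begin{proof}[Proof of Corollary~\ref{coro.GZ}]
The solutions of \cite[Theorem 1]{GZ} are nonnegative, have constant mass and bounded second moment on $[0,T]$, and satisfy $\sqrt u\in L^2(0,T;H^1(\R^3,\gamma\,dx))$. They solve the equation in divergence form in the sense of distributions, and they are continuous in time as distributions, with $u(0)=u_0$. The moment bound then gives $u\in C([0,T];\mathcal M_+)$.

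By Sobolev's inequality $\gamma u\in L^1(0,T;L^3)$, and by H\"older's inequality
$$\int u^{6/5}dx\leq\|\gamma u\|_{L^3}^{3/10}\|\gamma^{-1/3}u\|_{L^1}^{9/10}.$$
Hence $E[u]\leq C\|u\|_{L^{6/5}}^2\leq C\|\gamma u\|_{L^3}^{1/2}$ is integrable in time. For almost every $t$ we have $u\in L^1\cap L^3_{loc}\cap W^{1,3/2}_{loc}$, which justifies the integration by parts and the symmetrization in \eqref{symm}. Thus $u$ is a weak solution in the sense of Definition~\ref{def.weak}, and Theorem~\ref{thr.wp} applies.
\end{proof}

\section{Proof of Theorem \ref{thr.asy}}\label{sec.asy}

\noindent{\em Step 1: The profile.}
If $u$ is a weak solution, then so are its rotations and the rescalings $\lambda^3u(\lambda x,\lambda^3t)$, $\lambda>0$. These transformations fix the datum $\delta_0$. By uniqueness, $S_t\delta_0=t^{-1}U(t^{-1/3}\,\cdot)$, where $U=S_1\delta_0$ is radial, smooth and positive. With $a=a[U]$ the equation becomes
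$$\Div\left(a\na U-U\na a+\tfrac13yU\right)=0 .$$
A smooth radial vector field with zero divergence vanishes. Therefore
\begin{equation}\label{profile}
U(r)=\frac{U(0)}{a(0)}\,a(r)\exp\left(-\int_0^r\frac{q\,dq}{3a(q)}\right).
\end{equation}
By Newton's theorem $a$ is decreasing and
$$a(r)=\frac1{4\pi r}-\int_r^\infty\Big(\frac{q^2}r-q\Big)U(q)\,dq\leq\frac1{4\pi r}.$$
Hence $U$ is decreasing and $U(r)\leq U(0)e^{-4\pi r^3/9}$. This in turn gives $1/a(r)=4\pi r+O(e^{-r})$ as $r\to\infty$. The asymptotic formula for $U$ now follows from \eqref{profile}.

\medskip\noindent{\em Step 2: Convergence.}
Let $\mu_t$ be the image of $u_0$ under $x\mapsto t^{-1/3}x$. By scaling and uniqueness, $W(t)=S_1\mu_t$. Since $\mu_t\to\delta_0$ in $\mathcal M_+$, assertion (i) follows from the last statement of Theorem~\ref{thr.wp}.

\medskip\noindent{\em Step 3: The rate.}
By scaling, $\dist(\delta_x,\delta_0)=C|x|^{1/2}$ with a finite constant $C$. Theorem~\ref{thr.contr} and Minkowski's inequality give
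\begin{equation}\label{d.rate}
\dist(W(t),U)\leq\dist(\mu_t,\delta_0)\leq Ct^{-1/6}\int|x|^{1/2}du_0 .
\end{equation}
Let $H=W(t)-U$ and $t,R\geq1$. Since $\int H\,dy=0$,
$$\|H\|_{L^1}\leq\|\eta_RH\|_{L^1}+\int(1-\eta_R)(H+2U)\,dy\leq2\|\eta_RH\|_{L^1}+2\int_{|y|>R}U\,dy .$$
By \eqref{d.rate} we have $\|\eta_RH\|_{H^{-2}}\leq Ct^{-1/6}$. The measures $\mu_t$, $t\geq1$, satisfy \eqref{M} with a common $M$, so \eqref{Ck} bounds $\|\eta_RH\|_{H^k}$ by a constant times a power of $R$. Interpolating between $H^{-2}$ and $H^k$, we obtain
$$\|H\|_{L^1}\leq C_kR^{n_k'}\,t^{-\frac{k}{6(k+2)}}+Ce^{-R}$$
for some $n_k'$. The choice $R=\log t$, with $k$ large, proves (ii).

\medskip\noindent{\em Step 4: Optimality.}
Given $\alpha>1/6$, fix $\theta$ with $\frac12<\theta<\min(1,3\alpha)$. Let $u_0$ be the probability measure on the $x_1$-axis with $u_0(\{x_1>R\})=R^{-\theta}$ for $R\geq1$. It has a finite moment of order $1/2$. For large $t$ put
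$$L=t^{1/3},\qquad R=L\log t,\qquad\varphi(x)=\big(1+e^{(R-x_1)/L}\big)^{-1}.$$
Then $|\na\varphi|\leq\varphi/L$ and $|\Delta\varphi|\leq\varphi/L^2$. By \eqref{symm} and \eqref{a.bounds},
$$\frac d{ds}\int\varphi\,u(s)\,dx\geq-C\big(s^{-1/3}L^{-2}+s^{-2/3}L^{-1}\big)\int\varphi\,u(s)\,dx .$$
The integral of the coefficient over $0<s<t$ does not depend on $t$. Hence, with $c_1>0$ universal,
$$\int\varphi\,u(t)\,dx\geq c_1\int\varphi\,du_0\geq\tfrac12c_1R^{-\theta}.$$
On the other hand, $\int\varphi\,S_t\delta_0\,dx\leq e^{-R/L}\int e^{y_1}U\,dy=C/t$. Since $0\leq\varphi\leq1$,
$$\|W(t)-U\|_{L^1}=\|u(t)-S_t\delta_0\|_{L^1}\geq\tfrac12c_1(t^{1/3}\log t)^{-\theta}-C/t .$$
This proves (iii). \qed

\section{Proof of Theorem \ref{thr.landau}}\label{sec.landau}

Let $K^L(x,y,z)=\frac1{8\pi}\Lambda^L(|\cdot-z|)(x,y)$. This kernel is symmetric in $(x,y)$, and \eqref{grad} shows that $|K^L|\leq C\Kb$. Put $h=f-g$ and $w=f+g$. From $\|a[w]\|_{L^\infty}\leq C\|w\|_{L^1}^{2/3}\|w\|_{L^\infty}^{1/3}$ and the conservation of mass we get
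\begin{equation}\label{J.landau}
J[w]\leq C\|w\|_{L^\infty}^{2/3}.
\end{equation}

The derivation of \eqref{identity} in Steps 1 and 4 of Section~\ref{sec.contr} used only the representation \eqref{hess}, the symmetry and the size of the kernel, and \eqref{major}. Consequently \eqref{identity} holds for $f$, $g$ and $K^L$ on every interval $[s,t]$ on which $\|w\|_{L^\infty}^{2/3}$ is integrable. In particular $\dist(f,g)$ is bounded on such an interval if it is finite at time $s$, which we may assume.

By Lemma~\ref{lem.landau} in the Appendix, at almost every time
$$-\int\left(\iint K^L(x,y,z)h(x)h(z)\,dxdz\right)w(y)\,dy\leq\int\mathcal S[h](y)\,w(y)\,dy\leq3\|w\|_{L^\infty}\dist(f,g)^2 .$$
Gronwall's lemma gives \eqref{stab}.

Under the hypotheses of the second statement there are $\theta<1/9$ and $t_0>0$ such that $\|w(t)\|_{L^\infty}\leq\theta/t$ on $(0,t_0]$. By \eqref{J.landau}, identity \eqref{identity} is then valid from time $0$, and it gives
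$$\dist(f(s),g(s))^2\leq C\int_0^sJ[w]\,dt'\leq Cs^{1/3},\qquad s\le t_0.$$
Combining this with \eqref{stab}, we obtain
$$\dist(f(t),g(t))^2\leq Cs^{1/3}(t/s)^{3\theta},\qquad0<s<t\leq t_0 .$$
Since $3\theta<1/3$, the right-hand side tends to zero as $s\to0$. Thus $f=g$ on $[0,t_0]$, and by \eqref{stab} on all of $[0,T]$. \qed

\section*{Appendix}

Let $Y_{\ell j}$, $|j|\leq\ell$, be a real orthonormal basis of spherical harmonics. For $h\in L^1\cap L^2(\R^3)$ put $\phi=a[h]$ and
$$\phi_{\ell j}(y,r)=\int_{S^2}\phi(y+r\omega)Y_{\ell j}(\omega)\,d\omega,\qquad\psi(y,r)=\phi_{00}(y,r)-\frac3{r^3}\int_0^r\phi_{00}(y,q)\,q^2dq .$$
The square function used in Section~\ref{sec.landau} is
$$\mathcal S[h](y)=\frac1{8\pi}\int_0^\infty\Big(8\psi^2+6\sum_{j}\phi_{1j}^2+2\sum_j\phi_{2j}^2\Big)(y,r)\,\frac{dr}r .$$

\begin{lemma}[The negative part of the Landau kernel]\label{lem.landau}
For $h\in L^1\cap L^2(\R^3)$ and $y\in\R^3$,
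\begin{equation}\label{KL.bound}
\iint K^L(x,y,z)h(x)h(z)\,dxdz\geq-\mathcal S[h](y).
\end{equation}
If $a[h]\in L^2(\R^3)$, then $\int\mathcal S[h](y)\,dy=3\|a[h]\|_{L^2}^2$.
\end{lemma}

\begin{proof}
We take $y=0$. Both sides of \eqref{KL.bound} are bounded quadratic forms on $L^1\cap L^2$. For the left-hand side this follows from $|K^L|\leq C\Kb$ and $\|a[|h|]\|_{L^\infty}\leq C\|h\|_{L^1\cap L^2}$. For the right-hand side, note that $\phi\in C^{1/2}$ and that the mean of $|\phi|$ over a sphere of radius $r$ is at most $C\|h\|_{L^1}/r$. Hence $\psi$, $\phi_{1j}$ and $\phi_{2j}$ are bounded by $C\min(r^{1/2},r^{-1})\|h\|_{L^1\cap L^2}$. By density we may therefore assume that $h$ is a finite sum
$$h(r\omega)=r^{-2}\sum_{\ell,j}\nu_{\ell j}(\log r)\,Y_{\ell j}(\omega),\qquad\nu_{\ell j}\in C_c^\infty(\R).$$

\smallskip\noindent{\em Expansion of the kernel.}
We use the variables \eqref{coord} and write $\lambda=\ell(\ell+1)$. Since $\Pi(x):D^2=r^{-2}\Delta_{S^2}+2r^{-1}\pa_r$,
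$$K^L(x,0,z)=\frac14G(x)G(z)\left(q\Big(\frac{\Delta_{S^2}}{r^2}-\frac2r\pa_r\Big)|x-z|+1+c^2-\frac{4qc}r\right).$$
For $r\neq q$ we can differentiate term by term the classical expansion
$$|x-z|=\max(r,q)\sum_{\ell\geq0}\left(\frac{\beta^{\ell+2}}{2\ell+3}-\frac{\beta^\ell}{2\ell-1}\right)P_\ell(c).$$
The differential operator above maps $r^kP_\ell$ to $-(\lambda+2k)r^{k-2}P_\ell$. It follows that
$$K^L(x,0,z)+K^L(z,0,x)=\frac14G(x)G(z)\Big(2+2c^2-4c(\beta+\beta^{-1})+\sum_{\ell\geq0}k_\ell(\beta)P_\ell(c)\Big),$$
where
$$k_\ell=\frac{\lambda+2\ell}{2\ell-1}\beta^{\ell-2}-\frac{\lambda+2\ell+4}{2\ell+3}\beta^\ell+\frac{\lambda-2\ell+2}{2\ell-1}\beta^{\ell+1}-\frac{\lambda-2\ell-2}{2\ell+3}\beta^{\ell+3}.$$
The expression in parentheses equals $\frac43+\frac{14}3P_2(c)+\sum_\ell\kappa_\ell(\beta)P_\ell(c)$, with $\kappa_\ell=k_\ell$ for $\ell\geq3$ and
$$\kappa_0=-2\beta+\tfrac23\beta^3,\qquad\kappa_1=-\tfrac{28}5\beta+2\beta^2+\tfrac25\beta^4,\qquad\kappa_2=-2\beta^2+\tfrac43\beta^3 .$$
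The kernel $\frac43+\frac{14}3P_2(c)$ is positive semidefinite, and we discard it. Let $\hat\kappa_\ell$ denote the Fourier transform of $\sigma\mapsto\kappa_\ell(e^{-|\sigma|})$. The addition theorem and Plancherel's theorem give
\begin{equation}\label{KL.modes}
\iint K^L(x,0,z)h(x)h(z)\,dxdz\geq\frac1{8\pi}\sum_{\ell,j}\int_\R\frac{\hat\kappa_\ell(\tau)}{4(2\ell+1)}\,|\hat\nu_{\ell j}(\tau)|^2\,\frac{d\tau}{2\pi}.
\end{equation}

\smallskip\noindent{\em The modes $\ell\geq3$.}
The Fourier transform of $e^{-k|\sigma|}$ is $2\operatorname{Re}(k\pm i\tau)^{-1}$. A decomposition into partial fractions shows that
\begin{align*}
\frac{\hat\kappa_\ell(\tau)}{4(2\ell+1)}&=\operatorname{Re}\frac{\lambda+4+2i\tau}{(\ell-2-i\tau)(\ell-i\tau)(\ell+1+i\tau)(\ell+3+i\tau)}\\
&=\frac{(\lambda-8)\tau^4+(2\lambda^2-15\lambda-32)\tau^2+\lambda(\lambda+4)(\lambda-6)}{((\ell-2)^2+\tau^2)(\ell^2+\tau^2)((\ell+1)^2+\tau^2)((\ell+3)^2+\tau^2)} .
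\end{align*}
This is positive because $\lambda\geq12$.

\smallskip\noindent{\em The modes $\ell\leq2$.}
A direct computation gives
\begin{gather*}
\frac{\hat\kappa_0}4=\frac{-8}{(1+\tau^2)(9+\tau^2)},\qquad\frac{\hat\kappa_2}{20}=\frac{-2}{(4+\tau^2)(9+\tau^2)},\\
\frac{\hat\kappa_1}{12}=\frac{-6(8+\tau^2)}{(1+\tau^2)(4+\tau^2)(16+\tau^2)}\geq\frac{-6}{(1+\tau^2)(4+\tau^2)} .
\end{gather*}
In the variable $\sigma=\log r$, the equation $-\Delta\phi=h$ yields
$$(\pa_\sigma-\ell)(\pa_\sigma+\ell+1)\phi_{\ell j}=-\nu_{\ell j},\qquad(\pa_\sigma+1)(\pa_\sigma+3)\psi=-\nu_{00},$$
where we used $(\pa_\sigma+3)\psi=\pa_\sigma\phi_{00}$. The functions $\psi$, $\phi_{1j}$ and $\phi_{2j}$ belong to $L^2(d\sigma)$. Therefore
$$|\hat\psi|^2=\frac{|\hat\nu_{00}|^2}{(1+\tau^2)(9+\tau^2)},\qquad|\hat\phi_{\ell j}|^2=\frac{|\hat\nu_{\ell j}|^2}{(\ell^2+\tau^2)((\ell+1)^2+\tau^2)}\quad(\ell=1,2).$$
Inserting these formulas in \eqref{KL.modes} proves \eqref{KL.bound}.

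\smallskip\noindent{\em The integral of $\mathcal S[h]$.}
Let $\mathrm j_\ell$ be the spherical Bessel functions. For fixed $r$, the maps $\phi\mapsto\phi_{\ell j}(\cdot,r)$ and $\phi\mapsto\psi(\cdot,r)$ are Fourier multipliers. With $\zeta=r|\xi|$, their symbols are
$$4\pi i^\ell\,\mathrm j_\ell(\zeta)Y_{\ell j}(\xi/|\xi|)\qquad\mbox{and}\qquad\sqrt{4\pi}\,\big(\mathrm j_0(\zeta)-3\,\mathrm j_1(\zeta)/\zeta\big)=-\sqrt{4\pi}\,\mathrm j_2(\zeta).$$
We have $\sum_jY_{\ell j}^2=(2\ell+1)/(4\pi)$. Moreover, the Weber--Schafheitlin formula gives
$$\int_0^\infty\mathrm j_\ell(\zeta)^2\,\frac{d\zeta}{\zeta}=\frac1{2\ell(\ell+1)},\qquad\ell\geq1 .$$
By Plancherel's theorem,
$$\int\mathcal S[h](y)\,dy=\frac12\left(\frac8{12}+\frac{6\cdot3}4+\frac{2\cdot5}{12}\right)\|\phi\|_{L^2}^2=3\|\phi\|_{L^2}^2 .$$
This completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGS} R.~Alonso, M.~Gualdani and W.~Sun, \emph{The $\mathcal M$-operator and uniqueness of nonlinear kinetic equations}, arXiv:2506.20775.

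\bibitem{Aro} D.~G.~Aronson, \emph{Non-negative solutions of linear parabolic equations}, Ann. Scuola Norm. Sup. Pisa 22 (1968), 607--694.

\bibitem{BJ} D.~Bowman and S.~Ji, \emph{Global existence for an isotropic Landau model}, arXiv:2403.10810.

\bibitem{CG} J.-L.~Chern and M.~Gualdani, \emph{Uniqueness of higher integrable solution to the Landau equation with Coulomb interactions}, Math. Res. Lett. 29 (2022).

\bibitem{DGGL} L.~Desvillettes, W.~Golding, M.~Gualdani and A.~Loher, \emph{Production of the Fisher information for the Landau--Coulomb equation with $L^1$ initial data}, arXiv:2410.10765.

\bibitem{Fou} N.~Fournier, \emph{Uniqueness of bounded solutions for the homogeneous Landau equation with a Coulomb potential}, Comm. Math. Phys. 299 (2010), 765--782.

\bibitem{GW} T.~Gallay and C.~E.~Wayne, \emph{Global stability of vortex solutions of the two-dimensional Navier--Stokes equation}, Comm. Math. Phys. 255 (2005), 97--129.

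\bibitem{GGN} N.~Gismondi, W.~Golding and M.~Novack, \emph{A sharp rigidity/flexibility threshold for the isotropic Landau equation}, arXiv:2608.13758.

\bibitem{GGL} W.~Golding, M.~Gualdani and A.~Loher, \emph{Global smooth solutions to the Landau--Coulomb equation in $L^{3/2}$}, arXiv:2401.06939.

\bibitem{GKS} P.~Gressman, J.~Krieger and R.~Strain, \emph{A non-local inequality and global existence}, Adv. Math. 230 (2012), 642--648.

\bibitem{GG16} M.~Gualdani and N.~Guillen, \emph{Estimates for radial solutions of the homogeneous Landau equation with Coulomb potential}, Anal. PDE 9 (2016), no.~8.

\bibitem{GG19} M.~Gualdani and N.~Guillen, \emph{On $A_p$ weights and the Landau equation}, Calc. Var. Partial Differential Equations 58 (2019).

\bibitem{GSun} M.~Gualdani and W.~Sun, \emph{Uniqueness for the homogeneous Landau--Coulomb equation in $L^{3/2}$}, preprint.

\bibitem{GZ} M.~Gualdani and N.~Zamponi, \emph{Global existence of weak even solutions for an isotropic Landau equation with Coulomb potential}, SIAM J. Math. Anal. 50 (2018).

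\bibitem{GZrev} M.~Gualdani and N.~Zamponi, \emph{A review for an isotropic Landau model}, arXiv:1708.02097.

\bibitem{GS} N.~Guillen and L.~Silvestre, \emph{The Landau equation does not blow up}, Acta Math. 234 (2025); arXiv:2311.09420.

\bibitem{HW} A.~Haraux and F.~B.~Weissler, \emph{Non-uniqueness for a semilinear initial value problem}, Indiana Univ. Math. J. 31 (1982), 167--189.

\bibitem{HJL} L.-B.~He, J.~Ji and Y.~Luo, \emph{Existence, uniqueness and smoothing estimates for spatially homogeneous Landau--Coulomb equation in $H^{-1/2}$ space with polynomial tail}, arXiv:2412.07287.

\bibitem{Ji} S.~Ji, \emph{Dissipation estimates of the Fisher information for the Landau equation}, arXiv:2410.09035.

\bibitem{Kam} S.~Kamenomostskaya (Kamin), \emph{The asymptotic behaviour of the solution of the filtration equation}, Israel J. Math. 14 (1973), 76--87.

\bibitem{KS} J.~Krieger and R.~Strain, \emph{Global solutions to a non-local diffusion equation with quadratic non-linearity}, Comm. Partial Differential Equations 37 (2012), 647--689.

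\bibitem{LSU} O.~A.~Ladyzhenskaya, V.~A.~Solonnikov and N.~N.~Ural'tseva, \emph{Linear and quasi-linear equations of parabolic type}, Amer. Math. Soc., Providence, 1968.

\bibitem{Sch} I.~J.~Schoenberg, \emph{Positive definite functions on spheres}, Duke Math. J. 9 (1942), 96--108.

\bibitem{SR} G.~J.~Sz\'ekely and M.~L.~Rizzo, \emph{Energy statistics: a class of statistics based on distances}, J. Statist. Plann. Inference 143 (2013), 1249--1272.

\bibitem{Tan} H.~Tanaka, \emph{Probabilistic treatment of the Boltzmann equation of Maxwellian molecules}, Z. Wahrsch. Verw. Gebiete 46 (1978), 67--105.

\bibitem{TV} G.~Toscani and C.~Villani, \emph{Probability metrics and uniqueness of the solution to the Boltzmann equation for a Maxwell gas}, J. Stat. Phys. 94 (1999), 619--637.

\end{thebibliography}

\end{document}
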